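\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\DE}{\mathrm{DE}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\bar{\mathbf{T}}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
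\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}
\title{Direct effects under interference: an elementary proof of the computational barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the complexity of evaluating the direct causal effect in the chain-graph model of network interference. Bhattacharya and Sen \cite{BS25} proved that an accurate polynomial time algorithm, valid for all interaction matrices of spectral width below $1+\varepsilon$, would solve a spiked Wishart testing problem that is conjectured to be hard. Their proof combines a large deviation estimate with Kunisky's hardness theorem for Ising free energies. We give a short proof which invokes neither. It uses Kunisky's hard instance, a scaled low rank projection, and analyzes it from scratch with Jensen's inequality, Markov's inequality, the law of large numbers and the volume of an ellipsoid. Changing one step shows that the barrier holds on every interval $[0,\tau]$ of treatment strengths, whereas the original theorem requires $\tau$ to be large.
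\end{abstract}

\section{Introduction}

In a network study, the treatment given to one unit may change the outcomes of others. The chain-graph model of \cite{TFS21} describes this interference through a Markov random field. Causal effects are then averages over exponentially many configurations, and they may be hard to compute even when all the model parameters are known.

Formally, consider $n$ units with potential outcomes $Y_i(\bt)\in\{\pm1\}$, indexed by treatment assignments $\bt\in\{\pm1\}^n$. The direct effect under the uniform allocation is
\begin{equation}\label{eq:de}
\DE=\frac1n\sum_{i=1}^n\frac1{2^{n-1}}\sum_{\bt_{-i}\in\{\pm1\}^{n-1}}\Big(\E[Y_i(1,\bt_{-i})]-\E[Y_i(-1,\bt_{-i})]\Big).
\end{equation}
We adopt the setting of \cite[Theorem 2.1]{BS25}, in which the covariate coefficient $\boldsymbol\theta_0$ is zero. Given the treatments, the outcomes follow the Ising model
\begin{equation}\label{eq:gibbs}
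f(\by\mid\bt)\propto\exp\Big(\frac12\by^\top\bA_n\by+\tau\,\bt^\top\by\Big),\qquad \by\in\{\pm1\}^n,
\end{equation}
where $\bA_n$ is a known symmetric matrix and $\tau\ge0$ is the treatment strength. The usual identification assumptions (consistency, no unmeasured confounding and positivity) give $\E[Y_i(\bt)]=\langle y_i\rangle_\bt$, where $\langle\cdot\rangle_\bt$ denotes expectation under \eqref{eq:gibbs}. Thus $\DE=\DE(\tau)$ is an explicit function of $\bA_n$ and $\tau$.

The first main theorem of Bhattacharya and Sen \cite{BS25} states that, under a conjecture from \cite{BKW20}, no general purpose polynomial time algorithm approximates this function to arbitrary constant accuracy. Its proof passes through the problem of approximating the free energy of an arbitrary Ising model. This raises the following question:
\begin{center}
\emph{Can the barrier be established directly, from first principles?}
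\end{center}

\noindent\textbf{Our contributions:}
\begin{itemize}
\item[(i)] \textbf{An elementary proof:} We prove the hardness theorem of \cite{BS25} in full (Theorem~\ref{thm:hard}), with explicit constants and without appeal to any earlier hardness result. Three estimates of a few lines each suffice. The first replaces the large deviation analysis of \cite{BS25}; it is short because it is only needed for low rank projections. The other two replace the appeal to \cite{Kun24}, and reduce the required free energy gap to a termwise comparison of two power series.
\item[(ii)] \textbf{Weak treatments:} A variant of the first estimate removes the restriction to large $\tau$ (Theorem~\ref{thm:all}). The proof of Theorem~\ref{thm:hard} does not depend on this extension.
\end{itemize}

\noindent\textbf{Prior work:}
Causal effects in the chain-graph model are evaluated by Gibbs sampling in \cite{TFS21} and by mean-field methods in \cite{BS24}. The paper \cite{BS25} also develops algorithms for dense and Gaussian interactions, which we do not revisit.

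The hardness proof in \cite{BS25} has two layers. First, the free energy of a general model is approximated at large $\tau$. This involves splitting the hypercube according to the overlap with $\bt$, Bennett's inequality, and three successive limits. Integrating $\DE$ then recovers the free energy at $\tau=0$. Second, a theorem of Kunisky \cite{Kun24} converts a free energy approximation into a Wishart test. That theorem in turn uses results of Comets \cite{Com96} on spherical models. Free energy approximation in this spectral range is also NP-hard \cite{GKK24}; see \cite{GSV26} for the critical window, and \cite{GSV22} for other reductions from partition functions to observables.

The outline of our reduction is inherited from these works. The idea of integrating $\DE$ is from \cite{BS25}. The scaled projection, and the comparison of an annealed upper bound under the null with a lower bound under the alternative, are due to Kunisky \cite{Kun24}, building on \cite{BKW20}. The tools are classical: our lower bound is the usual mean-field bound, and \eqref{eq:volume} is the normalization of the angular central Gaussian density \cite{Tyl87}. Theorem~\ref{thm:all} also uses the Hubbard--Stratonovich transform and the Kearns--Saul inequality \cite{KS98}, derived from the tangent bound of Jaakkola and Jordan \cite{JJ00}. Our contribution is the short derivation of the estimates and the extension to all $\tau>0$.

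\medskip
\noindent\textbf{Notation:} We write $\|\cdot\|$ for the Euclidean and operator norms, and $\bI_n$ for the identity matrix. The spectral width of a symmetric matrix is $\lambda_{\max}-\lambda_{\min}$. Projections are orthogonal. The vector $\bT$ is uniform on $\{\pm1\}^n$ and independent of everything else, and $\E_{\bT}$ averages over $\bT$ alone.

\medskip
\noindent\textbf{Structure:} Section~\ref{sec:results} contains the statements, Section~\ref{sec:discussion} comments on them, and Section~\ref{sec:proofs} contains all the proofs.

\section{Our results}\label{sec:results}

We begin with the link between the direct effect and the normalized free energy
\begin{equation}\label{eq:F}
F(\tau)=\frac1n\,\E_{\bT}\log\bigg[2^{-n}\sum_{\by\in\{\pm1\}^n}\exp\Big(\frac12\by^\top\bA_n\by+\tau\,\bT^\top\by\Big)\bigg].
\end{equation}
The identity below is used in \cite{BS24,BS25}. We reprove it in Section~\ref{sec:lemma}.

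\begin{lemma}\label{lem:derivative}
For every symmetric $\bA_n$ we have $\DE(\tau)=2F'(\tau)$. On $[0,\infty)$, the function $F'$ is nondecreasing and takes values in $[0,1]$.
\end{lemma}

\subsection{Computational hardness of the direct effect}

The algorithms to be ruled out, and the testing problem, are those of \cite{BS25}.

\begin{definition}[Universal uniform estimator]\label{def:estimator}
Let $\varepsilon,\tau,\eta>0$. Denote by $\mathscr T(\varepsilon)$ the class of sequences of symmetric $n\times n$ matrices $\bA_n$ with $\sup_n\|\bA_n\|<\infty$ and spectral width less than $1+\varepsilon$. Let $\mathcal A_n(\bA_n,\tau')$ be an algorithm, possibly randomized, whose running time is polynomial in $n$, uniformly over $\tau'\in[0,\tau]$. It is a universal uniform estimator of $\DE$ with parameters $(\varepsilon,\tau,\eta)$ if every sequence in $\mathscr T(\varepsilon)$ satisfies
\[
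\mathbb P\Big(\sup_{\tau'\in[0,\tau]}\big|\mathcal A_n(\bA_n,\tau')-\DE(\tau')\big|<\eta\Big)\to1 .
\]
\end{definition}

\begin{definition}[Spiked Wishart problem]
Let $\beta>-1$, $\gamma>0$ and $N=\lceil n/\gamma\rceil$. In the problem $\mathrm{Wishart}(\beta,\gamma)$, one observes $\bz_1,\dots,\bz_N\in\mathbb R^n$ drawn from one of two laws:
\begin{itemize}
\item[(i)] under $\mu_0$, they are i.i.d.\ $\mathcal N(0,\bI_n)$;
\item[(ii)] under $\mu_1$, they are i.i.d.\ $\mathcal N(0,\bI_n+\frac\beta n\bu\bu^\top)$ given a hidden uniform $\bu\in\{\pm1\}^n$.
\end{itemize}
A test is consistent if its error probabilities under $\mu_0$ and $\mu_1$ both tend to zero.
\end{definition}

\begin{conjecture}[\cite{BKW20}]\label{conj}
For $\beta>-1$ and $\beta^2<\gamma$, the problem $\mathrm{Wishart}(\beta,\gamma)$ has no consistent polynomial time test.
\end{conjecture}

\begin{theorem}[Bhattacharya and Sen]\label{thm:hard}
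For every $\varepsilon>0$ there are $\bar\tau,\eta>0$ with the following property. If $\DE$ has a universal uniform estimator with parameters $(\varepsilon,\tau,\eta)$ for some $\tau>\bar\tau$, then Conjecture~\ref{conj} is false.
\end{theorem}

In \cite[Theorem 2.1]{BS25}, the tolerance is allowed to be a function of $\tau\in(\bar\tau,\infty)$. The statement above provides a constant function, whose value is given in \eqref{eq:constants}.

\begin{remark}[Model of computation]
The inputs are real numbers, as in \cite{BS25,Kun24}, and we treat arithmetic on them as exact. Tests may be randomized, as in the formulation of the conjecture in \cite{Kun24}. Our test uses no randomness beyond that of $\mathcal A_n$.
\end{remark}

\subsection{Hardness for weak treatments}

The threshold $\bar\tau$ can be dispensed with. Since $\tau\coth\tau>1$ for all $\tau>0$, the range of $b$ in the next theorem is never empty.

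\begin{theorem}\label{thm:all}
Let $\varepsilon,\tau>0$ and $1<b<\min\{1+\varepsilon,\tau\coth\tau\}$, and put $\eta=(1-1/b)^2/(30\tau)$. If $\DE$ has a universal uniform estimator with parameters $(\varepsilon,\tau,\eta)$, then Conjecture~\ref{conj} is false.
\end{theorem}

\section{Discussion and Future directions}\label{sec:discussion}

\begin{enumerate}
\item[(i)] The spectral threshold: If the spectral width is at most $1-\varepsilon$, Glauber dynamics for \eqref{eq:gibbs} mixes in polynomial time \cite{EKZ22}, so $\DE$ can be approximated by simulation. Under the conjecture, Theorem~\ref{thm:all} shows that the threshold stays at $1$ however small the a priori bound on the treatment strength.
\item[(ii)] The size of the tolerance: As $\varepsilon\to0$, the proof of Theorem~\ref{thm:hard} gives $\eta$ of order $\varepsilon^2/\log(1/\varepsilon)$. Theorem~\ref{thm:all} with $\tau=\sqrt\varepsilon$ and $b=1+\varepsilon/4$ improves this to order $\varepsilon^{3/2}$. We do not know the optimal order.
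\item[(iii)] A single treatment strength: The test calls the estimator at finitely many values of $\tau$, which do not depend on $n$. Our argument does not establish hardness at one prescribed value.
\end{enumerate}

\section{Proofs}\label{sec:proofs}

Lemma~\ref{lem:derivative} is proved in Section~\ref{sec:lemma}, Theorem~\ref{thm:hard} in Section~\ref{sec:hard}, and Theorem~\ref{thm:all} in Section~\ref{sec:all}.

\subsection{Proof of Lemma~\ref{lem:derivative}}\label{sec:lemma}

\begin{proof}
The inner sum in \eqref{eq:de} equals $\sum_{\bt}t_i\langle y_i\rangle_\bt$. Hence $\DE(\tau)=\frac2n\E_{\bT}\langle\bT^\top\by\rangle_{\bT}=2F'(\tau)$. The second derivative of $F$ is an average of variances, so $F'$ is nondecreasing. We have $F'\le1$ because $\bt^\top\by\le n$, and $F'(0)=0$ because \eqref{eq:gibbs} does not depend on $\bt$ at $\tau=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

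\begin{proof}
Let $b=1+\varepsilon/2$, and set
\begin{equation}\label{eq:mc}
m=\sqrt{1-1/b},\qquad \rho=\frac{m^4}{60},\qquad c=\frac{b-1-\log b}{2},
\end{equation}
\begin{equation}\label{eq:constants}
\bar\tau=2b+\frac12\log\frac2\rho,\qquad \eta=\frac{2\rho}{\bar\tau}.
\end{equation}
Fix $\delta\in(0,1/2)$ so small that
\begin{equation}\label{eq:delta}
b\delta+\delta\log(1/\delta)\le\rho/2 .
\end{equation}
We will construct a consistent test for $\mathrm{Wishart}(\beta,\gamma)$ with $\beta=\delta^2-1$ and $\gamma=1/(1-\delta)$. Since $\beta>-1$ and $\beta^2<1<\gamma$, this refutes Conjecture~\ref{conj}.

Let $\bP$ be the projection onto $\{\bz_1,\dots,\bz_N\}^\perp$. Under either hypothesis, its rank is almost surely $k=n-N=\lfloor\delta n\rfloor$. Let $F$ be the free energy \eqref{eq:F} of $\bA_n=b\bP$, and note that $\by^\top\bA_n\by=b\|\bP\by\|^2$. Step (i) shows that $F(\bar\tau)$ is essentially known in advance. Steps (ii) and (iii) show that $F(0)$ reveals the hypothesis. Step (iv) uses the estimator to pass from $F(\bar\tau)$ to $F(0)$.

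\medskip
\noindent\textbf{(i) The value of $F(\bar\tau)$:}
Let $\nu_\bt(\by)=e^{\bar\tau\bt^\top\by}/(2\cosh\bar\tau)^n$. By \eqref{eq:F},
\begin{equation}\label{eq:tilt}
F(\bar\tau)-\log\cosh\bar\tau=\frac1n\,\E_{\bT}\log\E_{\nu_{\bT}}e^{b\|\bP\by\|^2/2}\ \ge\ 0 .
\end{equation}
Under $\nu_\bt$, the coordinates are independent, and $y_i\ne t_i$ with probability at most $e^{-2\bar\tau}$. Since $\frac12\|\bP\by\|^2\le\|\bP\bt\|^2+\|\by-\bt\|^2$, it follows that
\[
\E_{\nu_\bt}e^{b\|\bP\by\|^2/2}\le e^{b\|\bP\bt\|^2}\big(1+e^{4b-2\bar\tau}\big)^n .
\]
Moreover $\E_{\bT}\|\bP\bT\|^2=k\le\delta n$. Therefore
\begin{equation}\label{eq:endpoint}
0\le F(\bar\tau)-\log\cosh\bar\tau\le b\delta+e^{4b-2\bar\tau}\le\rho .
\end{equation}

\medskip
\noindent\textbf{(ii) Under $\mu_0$, $F(0)\le c+\rho$ with probability $1-o(1)$:}
Let $\bw$ be uniform on the unit sphere of $\mathbb R^n$, and put $W=w_1^2+\dots+w_k^2$. By rotation invariance, $\|\bP\by\|^2/n$ has the law of $W$ for each $\by\in\{\pm1\}^n$. Hence $\E_{\mu_0}e^{nF(0)}=\E e^{nbW/2}$.

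Let $\bD$ be the diagonal matrix whose first $k$ entries are $\delta$ and whose other entries are $1+\delta$, so that $\bw^\top\bD\bw=1+\delta-W$. Computing the volume of the ellipsoid $\{\bx:\bx^\top\bD\bx\le1\}$ in polar coordinates gives
\begin{equation}\label{eq:volume}
\E\big[(\bw^\top\bD\bw)^{-n/2}\big]=(\det\bD)^{-1/2}\le\delta^{-\delta n/2}.
\end{equation}
The inequality $\log x\le x-1$ at $x=b\,\bw^\top\bD\bw$ reads
\[
bW\le 2c+b\delta-\log(\bw^\top\bD\bw).
\]
With \eqref{eq:volume} and \eqref{eq:delta}, this yields
\[
\E_{\mu_0}e^{nF(0)}\le e^{n(c+b\delta/2)}\,\delta^{-\delta n/2}\le e^{n(c+\rho/4)}.
\]
By Markov's inequality, $\mu_0(F(0)>c+\rho)\le e^{-3n\rho/4}$.

\medskip
\noindent\textbf{(iii) Under $\mu_1$, $F(0)\ge c+9\rho$ with probability $1-o(1)$:}
We first show that $\bv=\bu/\sqrt n$ is close to the range of $\bP$. The matrix $\bS=\bI_n-(1-\delta)\bv\bv^\top$ satisfies $\bS^2=\bI_n+\beta\bv\bv^\top$. Thus $\bz_i=\bS\bg_i$, where the $\bg_i$ are i.i.d.\ $\mathcal N(0,\bI_n)$ and independent of $\bu$. Let $\bP_0$ be the projection onto $\{\bg_1,\dots,\bg_N\}^\perp$, and write
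\[
\bP_0\bv=a\bv+\br,\qquad\text{where } a=\|\bP_0\bv\|^2,\quad \br\perp\bv,\quad\|\br\|^2\le a .
\]
The variable $a$ has the law of $W$, which is that of $\sum_{j\le k}\xi_j^2/\sum_{j\le n}\xi_j^2$ for i.i.d.\ standard normal $\xi_j$. By the law of large numbers, $a\ge\delta/2$ with probability $1-o(1)$. We work on this event. The vector $\bx=\bv+(\delta/a)\br$ satisfies $\bS\bx=(\delta/a)\bP_0\bv$, so $\bz_i^\top\bx=\bg_i^\top\bS\bx=0$ for every $i$. Hence $\bx$ lies in the range of $\bP$, and
\begin{equation}\label{eq:close}
1-\|\bP\bv\|^2=\|\bv-\bP\bv\|^2\le\|\bv-\bx\|^2\le\delta^2/a\le2\delta .
\end{equation}

Now let $\nu$ be the product measure on $\{\pm1\}^n$ with mean $m\bu$. Its relative entropy with respect to the uniform measure is $nI(m)$, where
\[
I(m)=\frac{1+m}2\log(1+m)+\frac{1-m}2\log(1-m)=\sum_{j\ge1}\frac{m^{2j}}{2j(2j-1)} .
\]
Two applications of Jensen's inequality give
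\[
F(0)=\frac1n\log\E_\nu\bigg[\frac{e^{b\|\bP\by\|^2/2}}{2^n\nu(\by)}\bigg]\ge\frac b{2n}\E_\nu\|\bP\by\|^2-I(m)\ge\frac{bm^2}2\|\bP\bv\|^2-I(m).
\]
By the choice of $m$, we have $bm^2=b-1$ and $\frac12\log b=-\frac12\log(1-m^2)=\sum_{j\ge1}m^{2j}/(2j)$. This series dominates that of $I(m)$ term by term, and the terms with $j=2$ differ by $m^4/6=10\rho$. So $I(m)\le\frac12\log b-10\rho$, and \eqref{eq:close} gives
\[
F(0)\ge\frac{b-1}2(1-2\delta)-\frac12\log b+10\rho=c+10\rho-(b-1)\delta\ge c+9\rho .
\]

\medskip
\noindent\textbf{(iv) The test:}
Let $\mathcal A_n$ be a universal uniform estimator with parameters $(\varepsilon,\tau,\eta)$, where $\tau\ge\bar\tau$. Put $M=\lceil\bar\tau/\rho\rceil$ and compute
\[
\widehat F=\log\cosh\bar\tau-\frac{\bar\tau}{2M}\sum_{j=1}^M\mathcal A_n\Big(b\bP,\frac{j\bar\tau}M\Big).
\]
The test selects $\mu_1$ if $\widehat F>c+5\rho$, and $\mu_0$ otherwise. It computes one projection and makes a constant number of calls to $\mathcal A_n$, so it runs in polynomial time.

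For a fixed projection $\bQ$, let $p_n(\bQ)$ be the probability that at least one of the $M$ calls on the input $b\bQ$ has error $\eta$ or more. Choose $\bQ_n$ with $p_n(\bQ_n)\ge\frac12\sup_{\bQ}p_n(\bQ)$. As $b<1+\varepsilon$, the sequence $b\bQ_n$ belongs to $\mathscr T(\varepsilon)$, and therefore $\sup_\bQ p_n(\bQ)\to0$. So under either hypothesis, all $M$ calls on the random input $b\bP$ have error less than $\eta$ with probability $1-o(1)$.

By Lemma~\ref{lem:derivative}, the function $\DE/2=F'$ is nondecreasing with values in $[0,1]$. Its Riemann sum $\frac{\bar\tau}M\sum_{j=1}^MF'(j\bar\tau/M)$ is thus within $\bar\tau/M$ of $F(\bar\tau)-F(0)$. Together with \eqref{eq:endpoint}, this shows that, with probability $1-o(1)$,
\[
|\widehat F-F(0)|\le\rho+\frac{\bar\tau}M+\frac{\bar\tau\eta}2\le3\rho .
\]
By steps (ii) and (iii), $\widehat F\le c+4\rho$ under $\mu_0$ and $\widehat F\ge c+6\rho$ under $\mu_1$, each with probability $1-o(1)$. The test is therefore consistent.
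\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}\label{sec:all}

\begin{proof}
Define $m,\rho,c$ by \eqref{eq:mc} with the given $b$, and take $\bar\tau=\tau$, so that again $\eta=2\rho/\bar\tau$. Steps (ii)--(iv) apply to any $b\in(1,1+\varepsilon)$ and any $\delta\in(0,1/2)$ satisfying \eqref{eq:delta}. It remains to bound the quantity \eqref{eq:tilt} by $\rho$ for all sufficiently small $\delta$.

Put $s=(\tanh\tau)/\tau$, so that $bs<1$. The function $x\mapsto\log\cosh\sqrt x$ is concave, because its derivative $\tanh(\sqrt x)/(2\sqrt x)$ is decreasing. Its tangent at $\tau^2$ gives $\log\cosh x\le\log\cosh\tau+\frac s2(x^2-\tau^2)$ for all real $x$. Hence, for every $\bh\in\mathbb R^n$,
\[
\E_{\nu_\bt}e^{\bh^\top\by}=\prod_{i=1}^n\frac{\cosh(\tau t_i+h_i)}{\cosh\tau}\le\exp\Big(s\tau\,\bt^\top\bh+\frac s2\|\bh\|^2\Big).
\]
Average both sides over $\bh\sim\mathcal N(0,b\bP)$. Evaluating the Gaussian integrals on the $k$-dimensional range of $\bP$, we obtain
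\[
\E_{\nu_\bt}e^{b\|\bP\by\|^2/2}\le(1-bs)^{-k/2}\exp\bigg(\frac{bs^2\tau^2\|\bP\bt\|^2}{2(1-bs)}\bigg).
\]
Since $\E_{\bT}\|\bP\bT\|^2=k\le\delta n$, it follows from \eqref{eq:tilt} that
\[
0\le F(\tau)-\log\cosh\tau\le\frac\delta2\bigg(\log\frac1{1-bs}+\frac{bs^2\tau^2}{1-bs}\bigg).
\]
The expression in parentheses depends only on $b$ and $\tau$, so the right side is at most $\rho$ once $\delta$ is small enough.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKW20} A.~S. Bandeira, D.~Kunisky and A.~S. Wein. Computational hardness of certifying bounds on constrained PCA problems. In \emph{11th Innovations in Theoretical Computer Science Conference (ITCS)}, 2020.

\bibitem{BS24} S.~Bhattacharya and S.~Sen. Causal effect estimation under network interference with mean-field methods. arXiv:2407.19613, 2024.

\bibitem{BS25} S.~Bhattacharya and S.~Sen. Causal inference under interference: computational barriers and algorithmic solutions. arXiv:2512.08252, 2025.

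\bibitem{Com96} F.~Comets. A spherical bound for the Sherrington--Kirkpatrick model. \emph{Ast\'erisque}, 236:103--108, 1996.

\bibitem{EKZ22} R.~Eldan, F.~Koehler and O.~Zeitouni. A spectral condition for spectral gap: fast mixing in high-temperature Ising models. \emph{Probability Theory and Related Fields}, 182:1035--1051, 2022.

\bibitem{GKK24} A.~Galanis, A.~Kalavasis and A.~V. Kandiros. On sampling from Ising models with spectral constraints. In \emph{APPROX/RANDOM}, 2024. arXiv:2407.07645.

\bibitem{GSV22} A.~Galanis, D.~\v{S}tefankovi\v{c} and E.~Vigoda. Approximating observables is as hard as counting. arXiv:2206.11606, 2022.

\bibitem{GSV26} A.~Galanis, D.~\v{S}tefankovi\v{c} and E.~Vigoda. Critical window for approximate counting in dense Ising models. arXiv:2603.21406, 2026.

\bibitem{JJ00} T.~S. Jaakkola and M.~I. Jordan. Bayesian parameter estimation via variational methods. \emph{Statistics and Computing}, 10:25--37, 2000.

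\bibitem{KS98} M.~Kearns and L.~Saul. Large deviation methods for approximate probabilistic inference. In \emph{Proceedings of the 14th Conference on Uncertainty in Artificial Intelligence}, 1998.

\bibitem{Kun24} D.~Kunisky. Optimality of Glauber dynamics for general-purpose Ising model sampling and free energy approximation. In \emph{Proceedings of the ACM-SIAM Symposium on Discrete Algorithms (SODA)}, pages 5013--5028, 2024. arXiv:2307.12581.

\bibitem{TFS21} E.~J. Tchetgen Tchetgen, I.~R. Fulcher and I.~Shpitser. Auto-g-computation of causal effects on a network. \emph{Journal of the American Statistical Association}, 116(534):833--844, 2021.

\bibitem{Tyl87} D.~E. Tyler. Statistical analysis for the angular central Gaussian distribution on the sphere. \emph{Biometrika}, 74(3):579--589, 1987.

\end{thebibliography}

\end{document}
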